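# A short proof of well-posedness for the Cahn–Hilliard–Brinkman system with dynamic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Knopf, Schimperna and Signori proved that a bulk-surface Cahn–Hilliard–Brinkman system has global weak solutions, for regular and singular potentials and every coupling parameter $K\ge0$. We give a shorter proof. Discretizing only the phase field gives one Galerkin scheme for all $K\ge 0$, with an exact energy identity. Three successive test functions then control the singular terms. The argument also removes the $C^2$ assumption on the domain that was needed for singular potentials with $K=0$. Their results on regularity, the limit $K\to0$ and stability follow from the same formulation.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain with boundary $\Gamma$, and let $T>0$. The system of [1] is

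$$
\begin{aligned}
&-\operatorname{div}(2\nu(\varphi)Dv)+\lambda(\varphi)v+\nabla \mathsf p=\mu\nabla\varphi,\qquad \operatorname{div}v=0 &&\text{in }\Omega,\\
&\partial_t\varphi+\operatorname{div}(\varphi v)=\operatorname{div}(M_\Omega(\varphi)\nabla\mu),\qquad \mu=-\Delta\varphi+F'(\varphi)&&\text{in }\Omega,\\
&\partial_t\psi+\operatorname{div}_\Gamma(\psi v)=\operatorname{div}_\Gamma(M_\Gamma(\psi)\nabla_\Gamma\theta),\qquad \theta=-\Delta_\Gamma\psi+G'(\psi)+\partial_n\varphi&&\text{on }\Gamma,\\
&K\partial_n\varphi=\psi-\varphi,\qquad \partial_n\mu=v\cdot n=0,\qquad [2\nu(\varphi)Dv\,n+\gamma(\psi)v]_\tau=-\psi\nabla_\Gamma\theta&&\text{on }\Gamma,
\end{aligned}
$$

where $Dv$ is the symmetric gradient.

### Notation

We regard a bulk-surface pair $\eta=(\eta_\Omega,\eta_\Gamma)$ as one function on the disjoint union $X=\Omega\sqcup\Gamma$. Thus $\int_X=\int_\Omega+\int_\Gamma$, the gradient on $\Gamma$ is tangential, and $H^s(X)=H^s(\Omega)\times H^s(\Gamma)$. Put

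$$u=(\varphi,\psi),\qquad w=(\mu,\theta),\qquad W=(F,G),\qquad M=(M_\Omega,M_\Gamma).$$

Pairs of real functions act componentwise, so $W(u)=(F(\varphi),G(\psi))$. A velocity is defined on $X$ by taking its trace on $\Gamma$.

Let $H=L^2(X)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $\|\cdot\|_p$ be the norm of $L^p(X)$. Set

$$V=H^1(X),\qquad V_0=\{\eta\in V:\eta_\Omega|_\Gamma=\eta_\Gamma\},\qquad V_K=V\ \text{ for }K>0,$$

$$U=\{v\in H^1(\Omega)^d:\operatorname{div}v=0,\ v\cdot n=0\}.$$

With $\sigma=1/K$ for $K>0$ and $\sigma=0$ for $K=0$, define on $V$

$$A(u,\eta)=\int_X\nabla u\cdot\nabla\eta+\sigma\int_\Gamma(\psi-\varphi)(\eta_\Gamma-\eta_\Omega),\qquad E(u)=\tfrac12A(u,u)+\int_XW(u).$$

For $a=(v,w)$ and $b=(z,\zeta)$ in $U\times V$, define

$$
\begin{aligned}
B_u(a,b)={}&\int_\Omega\big(2\nu(\varphi)Dv:Dz+\lambda(\varphi)v\cdot z\big)+\int_\Gamma\gamma(\psi)v\cdot z\\
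&+\int_XM(u)\nabla w\cdot\nabla\zeta+\int_Xu\,(z\cdot\nabla w-v\cdot\nabla\zeta).
\end{aligned}
$$

### Hypotheses

We always assume $u_0=(\varphi_0,\psi_0)\in V_K$ and the following condition on the coefficients.

**(C)** The functions $M_\Omega,M_\Gamma,\nu,\lambda,\gamma$ are continuous, bounded and nonnegative, and the first three have positive infimum. Either $\inf\gamma>0$, or $\Omega$ is not rotationally symmetric.

The potentials are either regular or singular.

**(R)** $F,G\in C^1(\mathbb R)$ are nonnegative, $|F'(r)|\le C(1+|r|^{p-1})$ and $|G'(r)|\le C(1+|r|^{q-1})$. Here $2\le p,q<\infty$, and $p\le6$ if $d=3$.

**(S)** $W=\hat\beta+\hat\pi$, where $\hat\pi$ has a Lipschitz derivative $\pi$, and $\hat\beta_\Omega,\hat\beta_\Gamma:\mathbb R\to[0,\infty]$ are convex, lower semicontinuous and zero at $0$. Write $\beta=\partial\hat\beta$, with minimal section $\beta^\circ$. We require:

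- $\hat\beta_\Omega(r)/r^2\to\infty$ as $r\to+\infty$.
- $D(\beta_\Gamma)\subset D(\beta_\Omega)$, and $|\beta_\Omega^\circ|\le\kappa(1+|\beta_\Gamma^\circ|)$ on $D(\beta_\Gamma)$ for some $\kappa\ge1$.
- $\hat\beta(u_0)\in L^1(X)$, the mean of $\varphi_0$ lies in $\operatorname{int}D(\beta_\Omega)$, and the mean of $\psi_0$ on each component of $\Gamma$ lies in $\operatorname{int}D(\beta_\Gamma)$.

A **weak solution** consists of

$$u\in H^1(0,T;V^*)\cap C([0,T];H)\cap L^\infty(0,T;V_K),\qquad a=(v,w)\in L^2(0,T;U\times V),$$

with $u(0)=u_0$, such that for almost every $t$

$$\langle\partial_tu,\zeta\rangle+B_u(a,b)=0\qquad\text{for all }b=(z,\zeta)\in U\times V,\tag{I}$$

$$(w,\eta)=A(u,\eta)+\int_Xf\eta\qquad\text{for all }\eta\in V_K,\tag{II}$$

and for every $t$

$$E(u(t))+\int_0^tB_u(a,a)\le E(u_0).\tag{III}$$

Under (R), $f=W'(u)$. Under (S), $f=\xi+\pi(u)$, where $\xi\in L^2(0,T;H)$ and $\xi\in\beta(u)$ almost everywhere.

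These are Definitions 2.4 and 2.9 of [1]. In (I), the choice $\zeta=0$ gives the Brinkman equation, and $z=0$ gives the two transport equations.

> **Theorem 1.** Assume (C), and either (R) or (S). For every $K\ge0$ there is a weak solution.

This contains the existence statements of [1, Theorems 2.6, 2.7 and 2.10]. Section 5 proves the remaining assertions of those theorems, and the stability theorem [1, Theorem 2.8].

The surface Poincaré inequality used in [1] presupposes that $\Gamma$ is connected. In that case our hypotheses are those of [1], without the $C^2$ assumption. We allow several components, which calls for two clarifications. A concentric annulus counts as rotationally symmetric, as Korn's inequality requires. Also, the mean condition is imposed on each component: for the logarithmic potential there is no solution if $\psi_0\equiv1$ on one of them.

### Previous proofs and what is new

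For $K=0$, equations (I) and (II) have different test spaces. For this reason [1] uses an eigenfunction Galerkin scheme only for $K>0$, then sends $K\to0$, and then removes a Yosida regularization. For $K=0$ the last step follows [2]. It bounds the means of $w$ and the singular terms by $\partial_n\varphi$, and closes this loop with bulk-surface $H^2$ regularity.

I know of no other proof for this system. Later work on neighbouring models keeps the detour through $K>0$. Knopf and Stange [3, 4] take it because of the mismatched test spaces. Stange [5] uses time discretization and the subdifferential theory of [6], and again reaches $K=0$ as a limit. Without flow, $K=0$ had been treated directly, for example by minimizing movements [7].

The present proof makes three simplifications.

1. **One form.** The flow and transport equations are the single equation (I). Its coupling term is skew, so $B_u$ is coercive. One compactness lemma serves for every limit.
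2. **Only $u$ is discretized.** Then (I) and the initial condition hold exactly, and the two test spaces need not match. Eigenfunctions, projection estimates and the limit $K\to0$ drop out of the existence proof.
3. **No loop in the singular estimate.** A comparison profile with the correct masses bounds $w$ at once. A harmonic extension then bounds the surface term. No $H^2$ estimate for $u$ is used, so Lipschitz domains are allowed.

Several ingredients are borrowed. Restricting a dissipative evolution to a finite-dimensional family is a familiar use of Onsager's principle [8]. Recovering the constants in $w$ afterwards appears in [7]. The $L^1$ estimate of Section 4, with a constant in place of our profile, goes back to [9, 10]. The domination condition and the test with the bulk graph on both components come from [11].

## 2. Preliminaries

Let $N$ be the finite-dimensional space of locally constant functions on $X$, and let $P$ be the orthogonal projection of $H$ onto $N$. Poincaré's inequality reads $\|\eta-P\eta\|_V\le C\|\nabla\eta\|$. The space $V$ embeds into $L^6(X)$, and compactly into $L^4(X)$ and into $H^s(X)$ for $0\le s<1$. By the trace theorem, $U$ embeds into $L^4(X)^d$.

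Korn's second inequality and compactness give

$$\|v\|_{H^1(\Omega)}^2\le C\big(\|Dv\|_{L^2(\Omega)}^2+(\inf\gamma)\|v\|_{L^2(\Gamma)}^2\big)\qquad(v\in U),$$

because by (C) the right side vanishes for no nonzero rigid motion in $U$.

Write $|a|^2=\|v\|_{H^1(\Omega)}^2+\|\nabla w\|^2$. The last integral in $B_u$ is skew, so

$$B_u(a,a)\ge c|a|^2,\qquad |B_u(a,b)|\le C(1+\|u\|_4)\,|a|\,|b|.\tag{1}$$

If $u_n\to u$ in $L^4(X)$ and $b$ is fixed, then

$$B_{u_n}(\cdot,b)\to B_u(\cdot,b),\qquad B_{u_n}(b,\cdot)\to B_u(b,\cdot)\qquad\text{in the norm of }(U\times V)^*.\tag{2}$$

For the skew term this is Hölder's inequality. For the other terms, dominated convergence gives $k(u_n)h\to k(u)h$ in $L^2$ whenever $k$ is bounded and continuous and $h\in L^2$.

**The energy bound.** Taking $b\in\{0\}\times N$ in (I) gives $Pu(t)=Pu_0$. Suppose that

$$E(\eta)\ge\tfrac14\|\nabla\eta\|^2-C_0\qquad\text{for all }\eta\in V_K\text{ with }P\eta=Pu_0.\tag{3}$$

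This is trivial under (R). Then (I), (III) and (1) imply

$$\sup_t\|u(t)\|_V^2+\int_0^T|a|^2\le C,\tag{4}$$

where $C$ depends on $K$ and $W$ only through $C_0$ and an upper bound for $E(u_0)$.

Bounded elements of $V_0$ are dense in $H$, so $P$ maps them onto $N$. Fix a subspace $Z_0\subset V_0\cap L^\infty(X)$ that $P$ maps bijectively onto $N$.

**Lemma 2 (means).** *If $u,w\in V$ and $f\in L^1(X)$ satisfy (II) for all $\eta\in Z_0$, then*

$$\|w\|_V\le C\big(\|\nabla w\|+\|\nabla u\|+\|f\|_1\big),$$

*with $C$ independent of $K$.*

*Proof.* Take $\eta\in Z_0$ with $P\eta=Pw$. Then $\|\eta\|_V+\|\eta\|_\infty\le C\|Pw\|$, and

$$\|Pw\|^2=(Pw,\eta)=\int_X(\nabla u\cdot\nabla\eta+f\eta)-(w-Pw,\eta).$$

Poincaré's inequality concludes the proof. ∎

**Lemma 3 (compactness).** *Let $(u_n,a_n)$ satisfy (I) and $u_n(0)=u_0$, and be bounded in $L^\infty(0,T;V)\times L^2(0,T;U\times V)$. Along a subsequence:*

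- *$u_n\to u$ weakly-star in $L^\infty(0,T;V)$, weakly in $H^1(0,T;V^*)$, strongly in $C([0,T];H^s(X)\cap L^4(X))$ for $0\le s<1$, and almost everywhere;*
- *$a_n\to a$ weakly in $L^2(0,T;U\times V)$.*

*The limit satisfies (I) and $u(0)=u_0$. For any energy $E$ whose potential is continuous with $W(r)\ge-C(1+r^2)$, and for every $t$,*

$$E(u(t))+\int_0^tB_u(a,a)\le\liminf_n\Big(E(u_n(t))+\int_0^tB_{u_n}(a_n,a_n)\Big).\tag{5}$$

*Proof.* By (I) and (1), $\|\partial_tu_n\|_{V^*}\le C|a_n|$. Weak compactness and the Aubin–Lions–Simon lemma [12, Corollary 4] give the convergences.

Fix $b\in L^2(0,T;U\times V)$. By (1), (2) and dominated convergence, the convergences in (2) hold strongly in $L^2(0,T;(U\times V)^*)$. Hence $\int_0^tB_{u_n}(a_n,b)\to\int_0^tB_u(a,b)$, which gives (I).

Next, $B_{u_n}(a_n-a,a_n-a)\ge0$ gives

$$\int_0^tB_{u_n}(a_n,a_n)\ge\int_0^t\big(B_{u_n}(a_n,a)+B_{u_n}(a,a_n)-B_{u_n}(a,a)\big)\longrightarrow\int_0^tB_u(a,a).$$

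Finally, for every $t$ we have $u_n(t)\to u(t)$ strongly in $H$ and weakly in $V$. Convexity of the quadratic part of $E$, and Fatou's lemma for $W(r)+C(1+r^2)$, give $E(u(t))\le\liminf E(u_n(t))$. ∎

## 3. Regular potentials

The following proposition contains Theorem 1 under (R).

**Proposition 4.** *Let $K\ge0$. Assume (R), with nonnegativity of $W$ replaced by (3) and $W(r)\ge-C(1+r^2)$. Then there is a weak solution.*

*Proof.* By the growth conditions, $u\mapsto W'(u)$ is continuous from $V$ to $L^{6/5}(X)$ and bounded on bounded sets. So $E\in C^1(V_K)$, and (II) reads $(w,\eta)=E'(u)\eta$.

Choose any finite-dimensional spaces $Z_0\subset Z_1\subset\cdots\subset V_K$ with dense union. Fix $n$ and put $Y=Z_n\cap N^\perp$, so that $Z_n=Z_0\oplus Y$. We construct $u(t)\in u_0+Y$ and $a(t)\in U\times V$ satisfying (I) for **all** $b$, and (II) for $\eta\in Z_n$.

*Step 1: solve (I) for $a$.* Let $u\in u_0+Y$ and $y\in Y$. By (1) and the Lax–Milgram lemma, there is a unique $a[u,y]=(v[u,y],w[u,y])$ in $U\times(V\cap N^\perp)$ such that

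$$B_u(a[u,y],b)=-(y,\zeta)$$

for all $b=(z,\zeta)$ in that space. Both sides vanish on $\{0\}\times N$, so the identity holds for all $b\in U\times V$.

The solution is linear in $y$. It is continuous in $u$ by (1), (2) and the identity

$$B_{\tilde u}(a[\tilde u,y]-a[u,y],b)=(B_u-B_{\tilde u})(a[u,y],b).$$

*Step 2: (II) is an ordinary differential equation.* The bilinear form $Q_u(y,\eta)=-(w[u,y],\eta)$ on $Y$ depends continuously on $u$. It is positive definite, because $Q_u(y,y)=B_u(a[u,y],a[u,y])$ and $a[u,y]=0$ forces $y=0$. By Peano's theorem, the problem

$$Q_u(\dot u,\eta)=-E'(u)\eta\quad(\eta\in Y),\qquad u(0)=u_0,$$

has a $C^1$ solution in $u_0+Y$ on a maximal time interval. With $a=a[u,\dot u]$, equation (I) holds for all $b$, and (II) holds for $\eta\in Y$.

The pairing of $N$ with $Z_0$ is nondegenerate. We can therefore add to $w(t)$ a unique element of $N$, continuous in $t$, so that (II) also holds on $Z_0$. This affects neither (I) nor (II) on $Y$.

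Since $\dot u\in Y$,

$$\frac{d}{dt}E(u)=E'(u)\dot u=(w,\dot u)=-B_u(a,a).$$

So (III) holds with equality. By (4) the solution stays bounded, and hence exists on $[0,T]$.

*Step 3: let $n\to\infty$.* Call this solution $(u_n,a_n)$. The bound (4) is uniform in $n$, so $W'(u_n)$ is bounded in $L^\infty(0,T;L^{6/5}(X))$. By Lemma 2, $w_n$ is bounded in $L^2(0,T;V)$. Lemma 3 gives a limit satisfying (I) and (III), with $u(t)\in V_K$.

Since $W'(u_n)\to W'(u)$ almost everywhere, it also converges weakly in $L^{6/5}(X\times(0,T))$. Thus (II) holds for $\eta\in\bigcup_nZ_n$, and by density for all $\eta\in V_K$. ∎

## 4. Singular potentials

For $K=0$ we use one classical fact about the Dirichlet Laplacian:

$$\rho\in H_0^1(\Omega),\quad\Delta\rho\in L^2(\Omega)\quad\Longrightarrow\quad\|\partial_n\rho\|_{L^2(\Gamma)}\le C\|\Delta\rho\|_{L^2(\Omega)}.\tag{6}$$

Here $\partial_n\rho$ is defined by Green's formula. On $C^2$ domains, the setting of [1], this is textbook $H^2$ regularity and the trace theorem. On Lipschitz domains it is the Rellich–Nečas inequality [13, Theorem 4.24].

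### Approximation

Assume (S). Define componentwise

$$\hat\beta_\varepsilon(r)=\min_s\Big(\hat\beta(s)+\frac{|r-s|^2}{2\varepsilon}\Big),\qquad\beta_\varepsilon=\hat\beta_\varepsilon'.$$

Recall from [14] that $0\le\hat\beta_\varepsilon\uparrow\hat\beta$ as $\varepsilon\downarrow0$. The function $\beta_\varepsilon$ is Lipschitz and nondecreasing, with $\beta_\varepsilon(0)=0$ and $\beta_\varepsilon(r)\in\beta(r-\varepsilon\beta_\varepsilon(r))$.

It is known that domination passes to the approximations:

$$|\beta_{\Omega,\varepsilon}|\le\kappa(1+|\beta_{\Gamma,\varepsilon}|).\tag{7}$$

To check this, let $r\ge0$; the case $r\le0$ is symmetric. We may suppose that $\beta_{\Omega,\varepsilon}(r)>\beta_{\Gamma,\varepsilon}(r)$. Then $r-\varepsilon\beta_{\Omega,\varepsilon}(r)<s:=r-\varepsilon\beta_{\Gamma,\varepsilon}(r)$, and monotonicity gives

$$\beta_{\Omega,\varepsilon}(r)\le\beta^\circ_\Omega(s)\le\kappa(1+|\beta^\circ_\Gamma(s)|)\le\kappa(1+\beta_{\Gamma,\varepsilon}(r)).$$

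Let $E_\varepsilon$ be the energy with potential $\hat\beta_\varepsilon+\hat\pi$. We check (3) uniformly for small $\varepsilon$. If $Pu=Pu_0$, then $\|u\|_1=2\|u^+\|_1-\int_Xu_0$. Together with the standard inequality $\|u\|^2\le\delta\|\nabla u\|^2+C_\delta\|u\|_1^2$, this gives an $L>0$ such that

$$\int_X\hat\pi(u)\ge-\tfrac14\|\nabla u\|^2-L\|u^+\|^2-C.$$

Integrating (7) and letting $\varepsilon\to0$ shows that $\hat\beta_\Gamma$ is also superquadratic at $+\infty$. So both components satisfy $\hat\beta(s)\ge2L(s^+)^2-C$. Since $(r^+)^2\le2(s^+)^2+2|r-s|^2$, we obtain $\hat\beta_\varepsilon(r)\ge L(r^+)^2-C$ for $\varepsilon\le1/(4L)$. This proves (3).

Proposition 4 now gives weak solutions $(u_\varepsilon,a_\varepsilon)$. They satisfy (4) uniformly, because $E_\varepsilon(u_0)\le E(u_0)<\infty$.

### Three tests

Fix a time at which (II) holds, and drop the index $\varepsilon$ from the solution. With $\xi=\beta_\varepsilon(u)$ and $g=w-\pi(u)$, equation (II) reads

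$$A(u,\eta)+(\xi,\eta)=(g,\eta)\qquad(\eta\in V_K).\tag{8}$$

We show that, with $C$ independent of $\varepsilon$ and $t$,

$$\|w\|_V+\|\xi\|\le C(1+\|\nabla w\|).\tag{9}$$

*First test: the means.* There are $\bar u\in V_0$ and $\delta>0$ with

$$P\bar u=Pu_0,\qquad\hat\beta(\bar u\pm\delta)\in L^\infty(X).$$

To construct them, let $m$ be the mean of $\varphi_0$, and let $m_j$ be the means of $\psi_0$ on the components $\Gamma_j$. Take a smooth $\ell:\overline\Omega\to[\min m_j,\max m_j]$ with $\ell=m_j$ on $\Gamma_j$. For nonzero $\chi\in C_c^\infty(\Omega;[0,1])$, choose $\bar m\in\mathbb R$ so that $\bar\varphi=(1-\chi)\ell+\chi\bar m$ has mean $m$.

As $\chi\to1$ in $L^1(\Omega)$, we have $\bar m\to m$. So we can fix $\chi$ with $\bar m\in\operatorname{int}D(\beta_\Omega)$. Then $\bar\varphi$ takes values in a compact subinterval of $\operatorname{int}D(\beta_\Omega)$, and $\bar u=(\bar\varphi,\ell|_\Gamma)$ has the required properties.

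By convexity, $\xi\,(\bar u\pm\delta-u)\le\hat\beta_\varepsilon(\bar u\pm\delta)\le C$. Hence $\delta|\xi|\le C+\xi(u-\bar u)$. Testing (8) with $u-\bar u\in V_K\cap N^\perp$ gives

$$\delta\|\xi\|_1\le C+(w-Pw-\pi(u),u-\bar u)-A(u,u-\bar u)\le C(1+\|\nabla w\|).$$

By Lemma 2, $\|w\|_V+\|g\|\le C(1+\|\nabla w\|)$.

*Second test: the bulk term.* Take $\eta=(\beta_{\Omega,\varepsilon}(\varphi),\beta_{\Omega,\varepsilon}(\psi))\in V_K$. Monotonicity gives $A(u,\eta)\ge0$. In $\Omega$ we have $\xi=\eta$. On $\Gamma$, the functions $\xi$ and $\eta$ have the same sign and are related by (7). Thus $\xi\eta\ge\kappa^{-1}\eta^2-|\eta|$ on all of $X$, and (8) yields

$$\|\xi_\Omega\|_{L^2(\Omega)}\le\|\eta\|\le C(1+\|g\|).$$

*Third test: the surface term.* If $K>0$, the test function $(0,\xi_\Gamma)$ gives

$$\int_\Gamma\xi_\Gamma^2\le\int_\Gamma\big(g_\Gamma-\sigma(\psi-\varphi)\big)\xi_\Gamma.$$

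If $K=0$, write $\varphi=h+\rho$, with $h\in H^1(\Omega)$ harmonic and $\rho\in H_0^1(\Omega)$. Testing (8) with $H_0^1(\Omega)\times\{0\}$ shows that $-\Delta\rho=g_\Omega-\xi_\Omega$. By (6) and the second test, $\|\partial_n\rho\|_{L^2(\Gamma)}\le C(1+\|g\|)$.

Now take $\eta=(\beta_{\Gamma,\varepsilon}(h),\xi_\Gamma)\in V_0$. We have $\nabla h\cdot\nabla\eta_\Omega\ge0$ and $\nabla_\Gamma\psi\cdot\nabla_\Gamma\xi_\Gamma\ge0$, so

$$A(u,\eta)\ge\int_\Omega\nabla\rho\cdot\nabla\eta_\Omega=\int_\Omega(g_\Omega-\xi_\Omega)\eta_\Omega+\int_\Gamma\partial_n\rho\,\xi_\Gamma.$$

The bulk integrals cancel in (8), leaving

$$\int_\Gamma\xi_\Gamma^2\le\int_\Gamma(g_\Gamma-\partial_n\rho)\,\xi_\Gamma.$$

In both cases $\|\xi_\Gamma\|_{L^2(\Gamma)}\le C(1+\|g\|)$. This proves (9).

### The limit $\varepsilon\to0$

By (4) and (9), Lemma 3 applies, and we may assume that $\xi_\varepsilon=\beta_\varepsilon(u_\varepsilon)\rightharpoonup\xi$ in $L^2(0,T;H)$. The limit satisfies (I), and (II) with $f=\xi+\pi(u)$.

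We have $\xi_\varepsilon\in\beta(u_\varepsilon-\varepsilon\xi_\varepsilon)$, and $u_\varepsilon-\varepsilon\xi_\varepsilon\to u$ strongly in $L^2(0,T;H)$. The graph of a maximal monotone operator is strongly-weakly closed [14], so $\xi\in\beta(u)$ almost everywhere.

For $\varepsilon\le\varepsilon'$ we have $E_{\varepsilon'}\le E_\varepsilon\le E$. Hence (5), applied to $E_{\varepsilon'}$, gives

$$E_{\varepsilon'}(u(t))+\int_0^tB_u(a,a)\le E(u_0)\qquad\text{for every }t.$$

Monotone convergence as $\varepsilon'\downarrow0$ gives (III). **This completes the proof of Theorem 1.** ∎

## 5. The remaining assertions of [1]

For $k=1,2,3$, let **(R$_k$)** be condition (R) together with $F,G\in C^k$ and

$$|F^{(k)}(r)|\le C(1+|r|^{p-k}),\qquad|G^{(k)}(r)|\le C(1+|r|^{q-k}),$$

where $p,q\ge k$, and $p\le4$ if $d=3$.

As in [1], we use linear elliptic regularity [15, Theorem 3.3]. Let $k\in\{0,1\}$, let $\Omega$ be of class $C^{k+2}$, and let $g\in H^k(X)$. If $u\in V_K$ satisfies $A(u,\eta)=(g,\eta)$ for all $\eta\in V_K$, then

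$$\|u\|_{H^{k+2}(X)}\le C(\|g\|_{H^k(X)}+\|u\|),\tag{10}$$

and, almost everywhere,

$$-\Delta\varphi=g_\Omega,\qquad-\Delta_\Gamma\psi+\partial_n\varphi=g_\Gamma,\qquad K\partial_n\varphi=\psi-\varphi.\tag{11}$$

We also need a chain rule. Give $V_K$ the equivalent inner product $[u,\eta]=A(u,\eta)+(u,\eta)$.

**Lemma 5.** *Let $u\in L^2(0,T;V_K)\cap H^1(0,T;V^*)$ and $g\in L^2(0,T;V)$ satisfy $[u,\eta]=(g,\eta)$ for all $\eta\in V_K$. Then $u\in C([0,T];V_K)$, the function $[u,u]$ is absolutely continuous, and $\frac d{dt}[u,u]=2\langle\partial_tu,g\rangle$.*

*Proof.* Define $J:V\to V_K$ by $[Jg,\eta]=(g,\eta)$. Since $V_K$ and $V$ are dense in $H$, the map $J$ is injective and has dense range. Give $JV$ the norm transported from $V$. Then $JV\subset V_K\subset(JV)^*$ is a Hilbert triple. Under the identification $(JV)^*\cong V^*$, the second inclusion is the usual one, because $[\eta,Jg]=(\eta,g)$. The claim is now the Lions–Magenes lemma [16, Chapter III, Lemma 1.2] for $u=Jg$. ∎

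**Theorem 6 (regularity).** *Every weak solution has the following properties.*

1. *Under (R) with $K>0$, $w\in L^4(0,T;H)$.*
2. *If $\Omega$ is $C^2$ and (S) or (R$_1$) holds, then $u\in L^2(0,T;H^2(X))$, and (11) holds with $g=w-f$.*
3. *If $\Omega$ is $C^2$ and (R$_1$) holds, then $w\in L^4(0,T;H)$ and $u\in L^4(0,T;H^2(X))$.*
4. *If $\Omega$ is $C^3$ and (R$_2$) holds, then $u\in L^2(0,T;H^3(X))\cap C([0,T];V_K)$.*

For $K=0$, the conclusion of part 3 was obtained in [1] only under the hypotheses of part 4.

*Proof.* *Part 1.* Taking $\eta=w$ in (II) gives $\|w\|^2\le C\|w\|_V$.

*Part 2.* In both cases $f\in L^2(0,T;H)$, so (10) and (11) apply.

*Part 3.* Now $f\in L^\infty(0,T;H)$, so $\|u\|_{H^2(X)}\le C(1+\|w\|)$. Multiply the first two equations in (11) by $\mu$ and $\theta$. Applying the trace inequality $\|h\|_{L^2(\Gamma)}^2\le C\|h\|_{L^2(\Omega)}\|h\|_{H^1(\Omega)}$ to $\nabla\varphi$ and to $\mu$, we get

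$$\|w\|^2=\int_X(\nabla u\cdot\nabla w+fw)+\int_\Gamma\partial_n\varphi\,(\theta-\mu)\le C\|w\|_V+C(1+\|w\|)\|w\|_V^{1/2}.$$

Hence $\|w\|^2\le C(1+\|w\|_V)$, and both claims follow.

*Part 4.* We have $\|\nabla f\|\le\|W''(u)\|_3\|\nabla u\|_6\le C\|u\|_{H^2(X)}$, so $f\in L^2(0,T;V)$. Apply (10) with $k=1$, and Lemma 5 with $g=w-f+u$. ∎

**Theorem 7 (the limit $K\to0$).** *Assume (R) and $u_0\in V_0$. Let $(u_n,a_n)$ be any weak solutions with parameters $0<K_n\to0$. Then*

$$\sup_t\|\varphi_n-\psi_n\|_{L^2(\Gamma)}\le C\sqrt{K_n},$$

*and a subsequence converges, as in Lemma 3, to a weak solution with $K=0$.*

*Proof.* The initial energy does not depend on $K$. So (III) gives the stated estimate, and (4) is uniform in $n$. Lemma 2 bounds $w_n$ in $L^2(0,T;V)$. Lemma 3 gives a limit that satisfies (I) and, by the stated estimate, takes values in $V_0$.

For $\eta\in V_0$, equation (II) does not involve $K_n$, and it passes to the limit as in Step 3 of Proposition 4. The energy for $K=0$ is at most the energy for $K_n$, so (5) gives (III). ∎

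**Theorem 8 (stability and uniqueness).** *Let $K\ge0$, let $\Omega$ be $C^3$, and assume (R$_3$). Let $\nu,M_\Omega,M_\Gamma$ be constant, and let $\lambda,\gamma$ be Lipschitz. Any two weak solutions satisfy*

$$\|u_1-u_2\|_{L^\infty(0,T;V)}+\|a_1-a_2\|_{L^2(0,T;U\times V)}\le C\|u_1(0)-u_2(0)\|_V,$$

*where $C$ depends only on the fixed data and the two initial values.*

*Proof.* Put $u=u_1-u_2$, $a=(v,w)=a_1-a_2$ and

$$\Lambda=1+\|u_1\|_{H^2(X)}+\|u_2\|_{H^2(X)}+|a_2|.$$

By (4), Lemma 2 and (10), the norm of $\Lambda$ in $L^2(0,T)$ is bounded in terms of the data.

Write $W'(u_1)-W'(u_2)=\omega u$, where $\omega=\int_0^1W''(u_2+su)\,ds$. Since $W'''(u_2+su)$ is bounded in $L^6(X)$, we have $\|\omega\|_{W^{1,3}(X)}\le C\Lambda$.

We also have $\|\omega\|_\infty\le C\Lambda$. On $\Gamma$, and on $\Omega$ when $d=2$, this follows from $W^{1,3}\subset L^\infty$. On $\Omega$ when $d=3$, it follows from $|F''(r)|\le C(1+r^2)$ and Agmon's inequality $\|\varphi_i\|_{L^\infty}^2\le C\|\varphi_i\|_{H^1}\|\varphi_i\|_{H^2}$. Consequently $R=(\omega-1)u$ satisfies

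$$\|R\|_V\le C\Lambda\|u\|_V.$$

Subtracting the two equations (II) gives $[u,\eta]=(w-R,\eta)$ for $\eta\in V_K$. Subtract the two equations (I), test with $b=(v,w-R)$, and use Lemma 5:

$$\frac12\frac d{dt}[u,u]+B_{u_1}(b,b)=-B_{u_1}((0,R),b)-(B_{u_1}-B_{u_2})(a_2,b).$$

The assumptions on the coefficients give $|(B_{u_1}-B_{u_2})(a_2,b)|\le C\|u\|_4|a_2||b|$. So the right side is at most $C\Lambda\|u\|_V|b|$, and (1) yields

$$\frac d{dt}[u,u]+c|b|^2\le C\Lambda^2[u,u].$$

Gronwall's lemma bounds $\sup_t\|u\|_V$ and $(\int_0^T|b|^2)^{1/2}$ by $C\|u(0)\|_V$. The same bound follows for $R$ in $L^2(0,T;V)$, and hence for $\nabla w$ in $L^2(X\times(0,T))$. Lemma 2 with $f=R+u$ gives it for $w$ in $L^2(0,T;V)$. ∎
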